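\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\E}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Optimal Regularity of the Self--Energy\\
at Two--Dimensional Van Hove Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
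\maketitle

\begin{abstract}
\noindent
We study lattice fermions in two dimensions whose Fermi curve passes through
saddle points of the band function. Feldman and Salmhofer proved, under a
no--nesting condition, that every order of the renormalized self--energy is
$C^1$ in the spatial momentum. We remove that condition and show that the
gradient is H\"older continuous, up to a power of a logarithm, with exponent
$\gamma=\min\{1/\nu,2/m\}$. Here $\nu$ and $m$ are the highest orders of
contact of the Fermi curve with its tangents at saddle points and at regular
points. The exponent is optimal for every band function considered, and it
equals $1/3$ for the $(t,t')$ Hubbard model. In order $r$, the frequency
derivative can be singular only at finitely many points, and it grows at most
like $\log^{2r-2}$. We also find its leading asymptotics in second order. For
the Hubbard model the coefficient is one half of the value given by the
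quadratic approximation to the band.
\end{abstract}

\tableofcontents

\section{Introduction}

A Van Hove point is a point of the Fermi surface where the gradient of the
dispersion relation $e$ is zero. This paper is about the effect of such points
on the self--energy in two dimensions, at zero temperature and to all orders
of renormalized perturbation theory. The main example is the $(t,t')$ Hubbard
model at Van Hove filling,
\begin{equation}\label{hub}
e(\bk)=-\cos k_1-\cos k_2+\theta(1+\cos k_1\cos k_2),\qquad 0<\theta<1 .
\end{equation}

The closest earlier work is that of Feldman and Salmhofer \cite{FS1,FS2}, which
builds on \cite{FST} and is reviewed in \cite{S}. Theorem 2.1 of \cite{FS2}
assumes that the Fermi curve has contact of finite order with its tangents and
with its translates. It shows that the self--energy is $C^1$ in the spatial
momentum. It also shows that it is $C^1$ in the frequency when the momentum
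lies outside the closed group generated by the Van Hove points. This group may
be the whole Brillouin zone. For the model band $e=k_1k_2$, the theorem gives
a $\log^2$ divergence of the frequency derivative in second order. That model
has straight Fermi lines, so it lies outside the class covered by the
all--order statements. The same divergence had been computed by Irkhin and
Katanin \cite{IK}, among others, from the quadratic approximation to
\eqref{hub}.

There are also nonperturbative results for two models with polygonal Fermi
curves, the half--filled square lattice \cite{R,AMR} and the honeycomb lattice
at Van Hove filling \cite{RW}. They hold at temperatures $T$ where
$|\lambda|\log^2T$ is small, and they do not cover \eqref{hub}.

We strengthen the theorem of \cite{FS2} in four ways.
\begin{itemize}
\item[$\circ$] The hypothesis on translates is dropped, so curved parts of the
Fermi surface may be perfectly nested.
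\item[$\circ$] Continuity of the gradient is replaced by a H\"older estimate
whose exponent is optimal for each admissible $e$.
\item[$\circ$] The frequency derivative is bounded in every order by an
explicit power of the logarithm of the distance to a finite set.
\item[$\circ$] The $\log^2$ divergence is proven for every admissible $e$.
Its coefficient is not determined by the Hessian of $e$ alone.
\end{itemize}

The proof takes place in position space and uses no overlapping loop
estimates. We bound a skeleton graph by the $L^3$ norms of three of its lines
and the $L^2$ norms of the others. All the geometry then enters through $L^3$
estimates for a single propagator.

Several ingredients come from elsewhere. The H\"older inequality for graphs is
a special case of that of Avram and Brown \cite{AB}. Partitions of quartic
graphs into spanning trees are familiar from the study of Feynman periods, see
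\cite{PY}. The fact that three lines cross every cut of a self--energy graph
is central to both \cite{AMR} and \cite{FS2}. Our cells at a saddle point are
curved versions of Rivasseau's sectors \cite{R}. The local $L^2$ bound in
Lemma \ref{cell} is of Agmon--Hörmander type \cite{AH}. One of the two
logarithms in second order is a ``rapidity logarithm'' in the language of
\cite{KMR}.

\section{Main Results}

\subsection{Hypotheses and the renormalized expansion}

Let $\cB=\R^2/2\pi\Z^2$, $\cF=\{\bk\in\cB:e(\bk)=0\}$ and
$V=\{\bp\in\cF:\nabla e(\bp)=0\}$. The fermions have spin $\frac12$ and the
interaction is $\frac\lambda2\sum v(\bx-\by):\!n_\bx n_\by\!:$, with $v$ real
and even. The Hubbard interaction is $\hat v=1$. We assume:
\begin{itemize}
\item[\bf A1] $e\in C^M(\cB,\R)$ with $M\ge5$, and $\hat v\in C^2(\cB)$.
\item[\bf A2] $V$ is not empty, and $\det e''(\bp)<0$ for all $\bp\in V$.
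\end{itemize}
Then $V$ is finite. One arc of $\cF$ passes through each regular point, that
is, each point of $\cF\setminus V$. Two $C^{M-2}$ arcs, called \emph{branches},
pass through each point of $V$. Write an arc as a graph $y_2=h(y_1)$ over its
tangent at the given point. Its \emph{type} there is the least $n\ge2$ with
$h^{(n)}(0)\ne0$.
\begin{itemize}
\item[\bf A3] At each point of $\cF$, each arc has a type, and it is at most
$M-2$.
\end{itemize}
These conditions are among the hypotheses of \cite[Theorem 2.1]{FS2}. The
no--nesting hypothesis {\bf H6} of that paper is not assumed.

Let $\nu_\beta$ be the type of the branch $\beta$ at its Van Hove point, let
$\nu=\max_\beta\nu_\beta$, and let $m$ be the largest type at a regular point.
Set
\[
\gamma=\min\Big\{\frac1\nu,\frac2m\Big\},\qquad s=1+\gamma\le\frac32,\qquad
L(t)=1+\max\{0,\log(1/|t|)\},
\]
and define the finite sets
\[
V_r=\Big\{\bp_0+\sum_{i=1}^{r-1}(\bp_i-\bp_i'):\ \bp_i,\bp_i'\in V\Big\}.
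\]

For $f$ on $\R\times\Z^2$ we write
$\hat f(\om,\bq)=\int d\tau\sum_\bx\E^{\I\om\tau-\I\bq\cdot\bx}f(\tau,\bx)$.
The covariance is $\hat C=(\I\om-e)^{-1}$. We work directly at zero temperature
and need no ultraviolet cutoff. As in \cite{FS1,FS2}, the counterterm
$K=\sum\lambda^rK_r$ subtracts from each two--legged insertion its value at
$\om=0$. We use the usual skeleton form of this expansion, which we now recall.

Each interaction is drawn as one vertex with two incoming and two outgoing legs.
A \emph{skeleton} is a connected two--legged graph that has no proper connected
two--legged subgraph. A \emph{string of order} $\varrho$ is a function $P$ with
\[
\hat P=\hat C^{k+1}\hat\Sigma_{r_1}\cdots\hat\Sigma_{r_k},\qquad k\ge0,\quad
r_1+\dots+r_k=\varrho .
\]
Let $S_r$ be the sum of the values of all skeletons with $N\ge2$ vertices whose
lines carry strings of total order $r-N$. The sum is finite, and it includes the
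usual signs, spin sums and combinatorial factors. Let $H_r$ be the same sum for
$N=1$. It is the Hartree--Fock term and does not depend on $\om$. The
self--energy $\sum\lambda^r\hat\Sigma_r$ and the counterterm are given
recursively by
\begin{equation}\label{rec}
\hat\Sigma_r(\om,\bq)=\hat S_r(\om,\bq)-\hat S_r(0,\bq),\qquad
K_r(\bq)=-\hat H_r(\bq)-\hat S_r(0,\bq).
\end{equation}
In particular $\Sigma_1=0$.

\subsection{Main theorem}

\begin{theorem}\label{main}
Assume {\bf A1}--{\bf A3}. Then \eqref{rec} is well defined, and each order of
each connected Green function is bounded in position space. Moreover, for every
$r\ge1$ there is a constant $c_r$ such that the following hold.
\begin{enumerate}
\item $\hat\Sigma_r$ and its spatial gradient are bounded and continuous on
$\R\times\cB$, and for all $\om$ and $\bq\neq\bq'$
\[
|\nabla\hat\Sigma_r(\om,\bq)-\nabla\hat\Sigma_r(\om,\bq')|
\le c_r\,|\bq-\bq'|^{\gamma}\,L(|\bq-\bq'|)^{2r+2}.
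\]
The same is true of $K_r$.

\item $\partial_\om\hat\Sigma_r$ exists and is continuous outside the finite
set $\{0\}\times V_r$, and
\[
|\partial_\om\hat\Sigma_r(\om,\bq)|\le
c_r\,L\big(|\om|+\dist(\bq,V_r)\big)^{2r-2}.
\]

\item Let $\hat v=1$. For no $\gamma'>\gamma$ is
$\nabla\hat\Sigma_2(\om,\cdot)$ H\"older continuous of exponent $\gamma'$
uniformly in $\om$.

\item Let $\hat v=1$, and let $\bp\in V$ have branches of types $\nu_1,\nu_2$.
Then
\[
\liminf_{\om\to0}
\frac{-\operatorname{Im}\partial_\om\hat\Sigma_2(\om,\bp)}{(\log|\om|)^2}
\ge A(\bp):=\frac{4\log2}{(2\pi)^4|\det e''(\bp)|}
\Big(1-\frac1{\nu_1+1}-\frac1{\nu_2+1}\Big).
\]
If no two distinct branches have parallel tangents at their Van Hove points,
then the limit exists and equals $A(\bp)$.
\end{enumerate}
\end{theorem}

Appendix \ref{app} shows that for the band \eqref{hub} no two branches are
parallel, and that
\[
\gamma=\frac13,\qquad V_r=\{(\pi,0),(0,\pi)\},\qquad
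A(\bp)=\frac{\log2}{8\pi^4(1-\theta^2)} .
\]

\subsection{Heuristic explanation of the exponents}

This subsection is not used in the proofs. Near a branch of type $\nu$, the band
looks like $k_1(k_2-k_1^\nu)$. The shell $|e|\le\ep$ is a union of cells of
dyadic length $\rho$ and width $\delta=\ep/\rho\le\rho$. A cell is essentially
a rectangle if $\rho^\nu\le\delta$, that is, if
\[
\ep^{\nu/(\nu+1)}\le\delta\le\ep^{1/2}.
\]
Three momenta in a rectangular cell obey momentum conservation with probability
of order one. Each such cell therefore contributes a term of size $\ep$ to the
self--energy. Narrower cells are bent and contribute less.

The number of rectangular cells is proportional to
$(\frac12-\frac1{\nu+1})\log\frac1\ep$. This explains the last factor in
$A(\bp)$. The narrowest of them gives a term of size $\ep=\delta^{1+1/\nu}$ that
varies over a distance $\delta$. This explains the exponent $1/\nu$. A regular
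point of type $m$ gives a term of size $\ep^{1+2/m}$ that varies over a distance
$\ep$, and hence the exponent $2/m$.

\section{Fermi Surface}

We write $X\ls Y$ if $X\le\mathrm{const}\,Y$, and $X\asymp Y$ if $X\ls Y\ls X$.
Constants may depend on $e$, $v$ and the order $r$, but not on scales. Fix a
smooth even function $\chi$, nonincreasing on $[0,\infty)$, equal to $1$ on
$[-1,1]$ and to $0$ outside $[-2,2]$. Put $\phi(t)=\chi(t)-\chi(2t)$.

\subsection{Normal forms and cells}

Each $\bp\in\cF$ is the centre of a $C^3$ chart $\bk=\Phi(a,b)$, defined on a
small square inside $[-1,1]^2$. In it $e=ab$ if $\bp\in V$, by the Morse lemma,
and $e=b$ otherwise. Suppose that the arc $b=0$ has type $n$ at $\bp$. If the
chart is small, every curve $b=\mathrm{const}$ is a graph $y_2=h_b(y_1)$ over
the tangent of that arc, and
\begin{equation}\label{curv}
|h_b'|\le\tfrac12,\qquad |h_b''|\ge c\,|a|^{n-2}-c^{-1}|b|
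\end{equation}
for some $c>0$. Indeed, the second bound is Taylor's theorem for $b=0$, and
$h_b''$ is a $C^1$ function of $(a,b)$. At a Van Hove point we require the same
with $a$ and $b$ exchanged. In particular, all regular points in a saddle chart
have type two.

Cover $\cF$ by finitely many charts. Choose a smooth partition of unity on $\cB$
consisting of one function $\zeta$ compactly supported in each chart and one
function $\zeta_0$ that vanishes near $\cF$. Each Van Hove point lies in only one
chart, so $\zeta=1$ near it. We refine this partition into \emph{cells}
$\psi_\alpha\ge0$. A cell has a length $\rho$ and a width $\delta$, which are
powers of $2$ with $\delta\le\rho\le1$. It also has an energy $E$ and a type $n$.
\begin{itemize}
\item[$\circ$] \emph{Saddle cells.} The cells
$\zeta\,\phi(a/\rho)\phi(b/\delta)$, $\delta\le\rho$, belong to the branch $b=0$.
The cells $\zeta\,\phi(b/\rho)\phi(a/\delta)$, $\delta<\rho$, belong to the branch
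$a=0$. Here $E=\rho\delta$, and $n$ is the type of the branch.
\item[$\circ$] \emph{Regular cells.} In a regular chart these are
$\zeta\,\phi(a/\rho)\phi(b/\delta)$ for $\delta<\rho$, and
$\zeta\,\chi(a/\delta)\phi(b/\delta)$ for $\delta=\rho$. Here $E=\delta$, and $n$
is the type at the centre of the chart. We count $\zeta_0$ as a regular cell with
$\rho=\delta=E=1$ and $n=2$.
\end{itemize}
Then $\sum\psi_\alpha=1$ on $\cB\setminus\cF$. The support of a cell has area
$\ls\rho\delta$, and it meets every disc of radius $t$ in a set of area
$\ls\delta t$. On it $|e|\asymp E$ and $|\nabla e|\ls E/\delta$. There are
$O(L(E))$ cells of energy $E$. Hence
\begin{equation}\label{vol}
\operatorname{Vol}\{|e|\le E\}\ls E\,L(E).
\end{equation}

\subsection{$\ell^3$ estimates}

For $F\in C^1(\R\setminus\{0\})$ let
\[
\|F\|=\sup_{t\ne0}\ \max\{|t|^{1/10},|t|^{9/10}\}\,\big(|F(t)|+|tF'(t)|\big).
\]
In this subsection $\|F\|\le1$, $0<\ep\le1$ and $L=L(\ep)$. For a set $\cS$ of
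cells put
\[
g_\cS(\bx)=\int_\cB\frac{d^2\bk}{(2\pi)^2}\,\E^{\I\bk\cdot\bx}\,
F\big(e(\bk)/\ep\big)\sum_{\alpha\in\cS}\psi_\alpha(\bk),\qquad\bx\in\Z^2 .
\]
We write $g_\alpha$ if $\cS=\{\alpha\}$, and $g$ if $\cS$ contains all cells. Let
$W(E)=\min\{(\ep/E)^{1/10},(\ep/E)^{9/10}\}$. Summing over dyadic $E\le1$ gives
\begin{equation}\label{Wsum}
\sum_EW(E)E^\sigma L(E)^k\ls\ep^\sigma L^k\qquad
\text{for }\tfrac1{10}<\sigma<\tfrac9{10},\ k\ge0 .
\end{equation}
For $R=1,2,4,\dots$ let $\cA_R=\{\bx:R\le1+|\bx|<2R\}$.

\begin{lemma}\label{cell}
Let $\mu_\alpha=(\rho\delta)^2\min\{1,(\delta/\rho^n)^{1/2}\}$ and $u=\delta R$.
Then
\[
\|g_\alpha\|_{\ell^3(\cA_R)}^3\ls W(E)^3\,\mu_\alpha\,\min\{u^{1/2},u^{-2}\}.
\]
\end{lemma}

\begin{proof}
The function $f=F(e/\ep)\psi_\alpha$ obeys $|f|\ls W$ and $|\nabla f|\ls W/\delta$,
where $W=W(E)$. It suffices to prove, and then multiply, the bounds
\begin{align}
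\|g_\alpha\|_{\ell^2(\cA_R)}^2&\ls W^2\rho\delta\,\min\{u,u^{-2}\},\label{l2}\\
\|g_\alpha\|_{\ell^\infty(\cA_R)}&\ls W\rho\delta\,
\min\{1,(\delta/\rho^n)^{1/2}\}\max\{1,u^{-1/2}\}.\label{linf}
\end{align}
For $u\ge1$, \eqref{l2} is Plancherel's theorem for $f$ and $\nabla f$. For
$u\le1$, Poisson summation gives
\[
\sum_\bx\E^{-|\bx|^2/R^2}|g_\alpha(\bx)|^2\ls
\iint\frac{R^2\,|f(\bk)||f(\bk')|}{(1+R|\bk-\bk'|)^3}\,d^2\bk\,d^2\bk' .
\]
The $\bk'$ integral is $\ls W\delta R$, by the bound on intersections with discs.
This proves \eqref{l2}.

We always have $|g_\alpha|\ls W\rho\delta$. This gives \eqref{linf} if $\bx=0$, or
if $\delta\ge c_0\rho^n$ for a small constant $c_0<1$. In the remaining case
$\delta<\rho$. We may name the coordinates so that $|a|\asymp\rho$ and
$|b|\asymp\delta$ on the cell. By \eqref{curv}, $|h_b''|\gtrsim\rho^{n-2}$ there.

Fix $b$ and integrate along the curve, with $y_1$ as the variable. The domain
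consists of two intervals. The amplitude has supremum and total variation $\ls W$.
In rotated coordinates the phase is $\varphi=x_1y_1+x_2h_b(y_1)$, up to a constant.
Van der Corput's lemma \cite[Chapter VIII, \S1.2]{St} bounds such an integral by
$\mathrm{const}\,W\Lambda^{-1/2}$ if $|\varphi''|\ge\Lambda$, and by
$\mathrm{const}\,W\Lambda^{-1}$ if $\varphi'$ is monotone and
$|\varphi'|\ge\Lambda$. Use the first bound if $|x_2|\ge|x_1|$ and the second
otherwise. In both cases the integral is $\ls W(R\rho^{n-2})^{-1/2}$. Integration
over $b$ gives
$|g_\alpha|\ls W\rho\delta\,(\delta/\rho^n)^{1/2}u^{-1/2}$, which implies
\eqref{linf}.
\end{proof}

The exponent $\frac12$ in $\mu_\alpha$ can be lowered to $1/n$ or to $\gamma$.
Since $n\gamma\le2$ for regular cells, we get
\begin{equation}\label{mu}
\mu_\alpha\le\min\{E^2,E\delta^{1+1/n}\}\ \text{ for saddle cells},\qquad
\mu_\alpha\le E\delta^s\ \text{ for all cells}.
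\end{equation}
We now collect the cells into \emph{families}. The family $(\beta,\delta)$ consists
of the cells of width $\delta$ that belong to the branch $\beta$. The family
$(\mathrm{reg},\delta)$ consists of the regular cells of width $\delta$. Their
\emph{weights} are
\begin{equation}\label{w}
\begin{aligned}
w(\beta,\delta)&=\ep^2\min\big\{1,\ \delta^{1+1/\nu_\beta}/\ep,\ \ep^{1/2}/\delta\big\},\\
w(\mathrm{reg},\delta)&=\ep^{1+s}L^3\min\big\{(\delta/\ep)^s,\ (\ep/\delta)^{1/5}\big\}.
\end{aligned}
\end{equation}
All weights obey $w\ls\ep^2$ and $w\le\ep\delta^sL^3$. Their sum is $\ls\ep^2L$.

\begin{proposition}\label{fam}
Let $\cS$ be a union of families and $R\ge1$. With sums over these families,
\begin{align*}
\|g_\cS\|_3^3&\ls\sum w,\\
\|\one_{|\bx|\ge R}\,g_\cS\|_3^3&\ls\sum w\,\min\{1,(\delta R)^{-7/4}\},\\
\|\one_{|\bx|\le2R}\,g_\cS\|_3^3&\ls\sum w\,\min\{1,(\delta R)^{1/4}\}.
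\end{align*}
\end{proposition}

\begin{proof}
We first check that $\sum_\alpha W(E)\mu_\alpha^{1/3}\ls w^{1/3}$ within each
family. The family $(\beta,\delta)$ has at most one cell of each energy, and
$E\ge\delta^2$. The first two entries of the minimum in \eqref{w} come from
\eqref{mu} and \eqref{Wsum}. The third matters only if $\delta\ge\ep^{1/2}$, and
then
\[
\Big(\sum_{E\ge\delta^2}W(E)E^{2/3}\Big)^3\ls\ep^2(\ep/\delta^2)^{7/10}
\le\ep^{5/2}/\delta .
\]
For $(\mathrm{reg},\delta)$ the cube of the sum is
$\ls L(\delta)^3W(\delta)^3\delta^{1+s}$. This is $\ls w$, because $s\le\frac32$.

Each width occurs in boundedly many families. So Lemma \ref{cell} and H\"older's
inequality give, with $u=\delta R'$,
\[
\|g_\cS\|_{\ell^3(\cA_{R'})}^3\ls\Big(\sum w^{1/3}\min\{u^{1/6},u^{-2/3}\}\Big)^3
\ls\sum w\,\min\{u^{1/4},u^{-7/4}\}.
\]
In the last step we split off the summable factor $\min\{u,1/u\}^{1/12}$. Now sum
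over the relevant dyadic $R'$.
\end{proof}

For $0<d\le d_0$, with $d_0$ a small constant, let $\Pi_d$ be the operator that
multiplies Fourier transforms by $\sum_{\bp\in V}\chi(|\bk-\bp|/d)$. Its
convolution kernel is bounded in $\ell^1(\Z^2)$, uniformly in $d$.

\begin{corollary}\label{shell}
For $R\ge1$ and $0<d\le d_0$,
\[
\|g\|_3^3\ls\ep^2L,\qquad \|\one_{|\bx|\ge R}\,g\|_3^3\ls\ep R^{-s}L^3,\qquad
\|(1-\Pi_d)g\|_3^3\ls\ep\,(\ep/d)^sL^3 .
\]
\end{corollary}

\begin{proof}
The first two bounds follow from Proposition \ref{fam}, the remarks after
\eqref{w}, and $s<\frac74$. A cell that is not annihilated by $1-\Pi_d$ is regular
or has $\rho\gtrsim d$. In both cases $\delta\ls E/d$. By Lemma \ref{cell} and
\eqref{mu},
\[
\|(1-\Pi_d)g\|_3\ls\sum_EL(E)W(E)E^{1/3}(E/d)^{s/3}.
\]
Since $(1+s)/3\le\frac56$, \eqref{Wsum} applies.
\end{proof}

\section{Regularity}

\subsection{An inequality for skeletons}

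We use the theorem of Tutte and Nash--Williams \cite{T,NW}: a multigraph has two
edge--disjoint spanning trees if, for every partition of its vertices into $c$
classes, at least $2(c-1)$ edges join different classes.

\begin{lemma}\label{graph}
Let $G$ be a skeleton with $N\ge2$ vertices.
\begin{itemize}
\item[(a)] The external legs are attached to different vertices. Any set of
vertices that contains exactly one of these is joined to its complement by at
least three lines.
\item[(b)] Let $t_\ell\ge0$ be numbers on the lines with $\sum t_\ell=1$, and let
$1/p_\ell=(1-t_\ell)/2$. Then
\[
\int\prod_\ell|f_\ell(z_{\ell^+}-z_{\ell^-})|\;dz_2\cdots dz_N
\le\prod_\ell\|f_\ell\|_{p_\ell}.
\]
Here $z_i\in\R\times\Z^2$, and $\ell^\pm$ are the ends of $\ell$.
\item[(c)] For every external momentum, the integral of $\prod|\hat f_\ell|$ over
the loop momenta is $\ls\prod\|\hat f_\ell\|_{p'_\ell}$, where
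$1/p'_\ell=(1+t_\ell)/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a nonempty proper subset of the vertices. Each component of the subgraph it
induces has an even number of legs, which is neither $0$ nor $2$. So the subset has
at least four legs. Only two legs of $G$ are external. This gives (a). It also
shows that a partition into $c\ge2$ classes is crossed by at least
$(4c-2)/2=2c-1$ lines.

Hence $G$ still has two disjoint spanning trees after any one line is deleted. As
$G$ has $2N-1$ lines, these trees use all the remaining ones. Delete the line
$\ell$ with probability $t_\ell$, and then pick one of the two trees with
probability $\frac12$. This defines a probability $\pi(T)$ on spanning trees, under
which $\ell\in T$ has probability $1/p_\ell$. Bound a line with $p_\ell=\infty$ by
its supremum. The product over the other lines is
\[
\prod_\ell|f_\ell|=\prod_T\Big(\prod_{\ell\in T}|f_\ell|^{p_\ell}\Big)^{\pi(T)}.
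\]
The integral of the bracket is $\prod_{\ell\in T}\|f_\ell\|_{p_\ell}^{p_\ell}$, so
H\"older's inequality gives (b). The momenta of the lines outside a spanning tree
can serve as loop momenta. So the same argument with the complements of the trees
gives (c).
\end{proof}

For a nonlocal $v$, vertex $i$ also carries a displacement $\by_i$, which is summed
with weight $v(\by_i)$. For fixed displacements, the argument of each line and the
external argument are shifted in space by at most $2\max|\by_i|$. Shifts do not
change $L^p$ norms, and $\|v\|_1<\infty$ because $\hat v\in C^2$. Thus the value of
$G$ with lines $f_\ell$ obeys
\begin{equation}\label{val}
\|\operatorname{Val}G\|_1\ls\|v\|_1^N\prod_\ell\|f_\ell\|_{p_\ell}.
\end{equation}
Momentum conservation across a cut restricts the Fourier support of
$\operatorname{Val}G$ in the usual way. This is clear for rapidly decreasing
$f_\ell$, and it extends by \eqref{val} when all $p_\ell$ are finite.

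\subsection{The covariance}

We slice in the frequency only. Let $\phi_0(\om)=1-\chi(2\om)$, and let
$\phi_j(\om)=\phi(2^j\om)$ for $j\ge1$. In this section $\ep=2^{-j}$ and $J=j+1$.
Put
\[
\hat C_{j,k}=\ep^k\phi_j\,\hat C^{k+1},\qquad
\|f\|_{p,j}=\|(1+\ep|\tau|)f\|_{L^p(\R\times\Z^2)} .
\]

\begin{lemma}\label{cov}
For fixed $k\ge0$, and all $j\ge0$, $R\ge1$ and $0<d\le d_0$,
\begin{align}
\|C_{j,k}\|_{p,j}&\ls\ep^{1-2/p}
\begin{cases}J^{1/p},&2\le p\le3,\\ J^2,&3<p\le\infty,\end{cases}\label{Ca}\\
\|(1-\Pi_d)C_{j,k}\|_{p,j}&\ls(\ep/d)^{s(1-2/p)}J,\qquad2\le p\le3,\label{Cb}\\
\|\one_{|\bx|\ge R}\,C_{j,k}\|_3&\ls R^{-s/3}J.\label{Cc}
\end{align}
\end{lemma}

\begin{proof}
For $j\ge1$, $C_{j,k}(\tau,\cdot)$ is the function $g$ associated with
\[
F(t)=\int\frac{du}{2\pi}\,\frac{\E^{-\I u\ep\tau}\phi(u)}{(\I u-t)^{k+1}} .
\]
Integration by parts gives $|F|+|tF'|\ls(1+|t|)^{-1}(1+\ep|\tau|)^{-3}$. The bounds
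with $p=3$ follow by integrating Corollary \ref{shell} over $\tau$. By \eqref{vol},
\[
\int_\cB(1+|e|/\ep)^{-2}\ls\ep J,\qquad\int_\cB(1+|e|/\ep)^{-1}\ls\ep J^2 .
\]
These give the cases $p=2$ and $p=\infty$. H\"older's inequality gives the rest.

For $j=0$, the function $\hat C_{0,k}$ and its first derivatives are in $L^2$, and
$\partial_\om\hat C_{0,k}\in L^1$. If $k\ge1$, then $\hat C_{0,k}\in L^1$. If $k=0$,
it differs by an integrable function from $(\I\om-1)^{-1}$, whose inverse transform
is bounded. So $(1+|\tau|)C_{0,k}\in L^2\cap L^\infty$ and $|\bx|C_{0,k}\in L^2$.
This implies all three bounds.
\end{proof}

\subsection{The general diagram}

\begin{proposition}\label{ind}
For each $r\ge2$ there are a decomposition $S_r=\sum_{j\ge0}S_{r,j}$ and a constant
$D_r$ with the following properties.
\begin{itemize}
\item[(i)] $\|S_{r,j}\|_{1,j}\ls\ep\,J^{2r-3}$.
\item[(ii)] If $j\ge1$ and $|\om|>4r\ep$, then $\hat S_{r,j}(\om,\bq)=0$.
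\item[(iii)] If $d\le d_0$, $\dist(\bq,V_r)\ge4rd$ and $\ep^\gamma\le d^s$, then
\[
|\partial_\om\hat S_{r,j}(\om,\bq)|\ls J^{2r}(\ep^\gamma d^{-s})^{1/(2r)}.
\]
\item[(iv)] If $R\ge1$ and $v(\bx)=0$ for $|\bx|>R/D_r$, then
\[
\|\one_{|\bx|\ge R}\,S_r\|_1\ls R^{-s}L(1/R)^{2r+2}.
\]
\end{itemize}
The constants depend on $v$ only through an upper bound for $\|v\|_1$.
\end{proposition}

\begin{proof}
We use induction on $r$. For $r=2$ there are no insertions, and Step 1 is empty.

\medskip\noindent{\bf Step 1: Insertions.}
Let $2\le r'<r$. Put $\tilde\phi_0(\om)=1-\chi(4\om)$, and
$\tilde\phi_j(\om)=\chi(2^{j-1}\om)-\chi(2^{j+2}\om)$ for $j\ge1$. Then
$\tilde\phi_j=1$ on the support of $\phi_j$, and $\tilde\phi_j=0$ for
$|\om|\le\ep/4$. The inverse transform $\kappa_j$ of $\tilde\phi_j$ is a measure
whose total variation with weight $1+\ep|\tau|$ is bounded in $j$. Define
$\hat Z_{r',j}=\ep^{-1}\tilde\phi_j\hat\Sigma_{r'}$. We claim that, in total
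variation,
\begin{equation}\label{Z}
\|Z_{r',j}\|_{1,j}\ls J^{2r'-2},\qquad
\|\one_{|\bx|\ge R}Z_{r',j}\|_1\ls\ep^{-1}\|\one_{|\bx|\ge R}S_{r'}\|_1 .
\end{equation}
By \eqref{rec},
\[
\ep Z_{r',j}(\tau,\bx)=\int d\tau'\,
\big[\kappa_j(\tau-\tau')-\kappa_j(\tau)\big]\,S_{r'}(\tau',\bx).
\]
The second bound is immediate. For the first, insert $S_{r'}=\sum_iS_{r',i}$.

By (ii), there is a constant $i_0$ such that $\kappa_j*S_{r',i}=0$ for $i>j+i_0$.
By (i), these $i$ contribute $\ls\sum_{i>j}2^{-i}(i+1)^{2r'-3}\ls\ep J^{2r'-3}$. If
$j=0$, only finitely many terms remain, and each is bounded. If $j\ge1$, then
$\kappa_j$ is a rescaled Schwartz function, so
\[
\int(1+\ep|\tau|)\,|\kappa_j(\tau-\tau')-\kappa_j(\tau)|\,d\tau\ls\ep|\tau'|
\qquad\text{for all }\tau' .
\]
By (i), the terms with $i\le j+i_0$ contribute
$\ls\ep\sum_{i\le j+i_0}(i+1)^{2r'-3}\ls\ep J^{2r'-2}$. This proves \eqref{Z}.

\medskip\noindent{\bf Step 2: Strings.}
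Let $P$ be a string of order $\varrho<r$, and let $\hat P_j=\phi_j\hat P$. Then
\begin{equation}\label{string}
P_j=C_{j,k}*Z_{r_1,j}*\dots*Z_{r_k,j}.
\end{equation}
The weight $1+\ep|\tau|$ is submultiplicative. So $P_j$ obeys \eqref{Ca} and
\eqref{Cb} with an extra factor $J^{2\varrho}$. For $p>2$ these bounds decay
geometrically in $j$. Hence, for $p>2$, they also hold for
$P_{>j}=\sum_{i>j}P_i$ in the unweighted norm, and $P=\sum_jP_j$ converges
absolutely in $L^p$. For $P_{<j}=\sum_{i<j}P_i$ we have
\begin{equation}\label{high}
\|P_{<j}\|_{2,j}\ls J^{1+2\varrho}.
\end{equation}
Indeed, the supports of the $\phi_i$ have bounded overlap, so
$\|P_{<j}\|_2^2\ls\sum_{i<j}(i+1)^{1+4\varrho}$. Moreover
$\ep\|\tau P_{<j}\|_2\ls\sum_{i<j}2^{i-j}(i+1)^{1/2+2\varrho}$.

\medskip\noindent{\bf Step 3: Proof of (i)--(iii).}
Fix a skeleton with $N$ vertices and strings of total order $r-N$. Expand each line
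as $\sum_{j_\ell}P_{j_\ell}$. The expansion converges absolutely in $L^1$, by
\eqref{val} with all $t_\ell$ equal. Assign a term to $S_{r,j}$ if $j$ is the least
integer such that the lines with $j_\ell\le j$ connect the two external vertices.

This condition depends only on whether each $j_\ell$ is less than, equal to, or
greater than $j$. So $S_{r,j}$ is a sum of boundedly many graphs, in which each line
carries $P_{<j}$, $P_j$ or $P_{>j}$. Each of these graphs has two properties.
\begin{itemize}
\item[$\circ$] A path of lines $P_{<j}$ and $P_j$ joins the external vertices.
\item[$\circ$] A cut consisting of lines $P_j$ and $P_{>j}$ separates them. It is the
boundary of the set of vertices reached from the first external vertex along lines
$P_{<j}$.
\end{itemize}
Let $c$ be the total number of lines $P_j$ and $P_{>j}$. By Lemma \ref{graph}(a),
$3\le c\le2N-1$. Choose $t_\ell=1/c$ on these lines and $t_\ell=0$ on the others.
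The exponent $p$ of these $c$ lines obeys $1-2/p=1/c$, so $2<p\le3$. By \eqref{val}
and Step 2, the $L^1$ norm of the graph is
\[
\ls\big(\ep^{1/c}J^{1/p}\big)^c\,J^{2N-1-c}\,J^{2(r-N)}
=\ep\,J^{2r-(c+3)/2}\le\ep\,J^{2r-3}.
\]
The external time is a signed sum of the times of the lines on the path. For those
lines we have weighted bounds. This proves (i).

For $j\ge1$, each line of the cut has frequency at most $2\ep$ in modulus. The cut
has fewer than $2r$ lines. This proves (ii).

For (iii), write $1=\Pi_d+(1-\Pi_d)$ on each line of the cut. By particle number
conservation, the cut has one more line in the direction of the external momentum
than against it. So the term with $\Pi_d$ on all cut lines vanishes when
$\dist(\bq,V_r)\ge4rd$. In every other term, use \eqref{Cb} on one line. This
replaces a factor $\ep^{1/c}J^{1/p}$ by $(\ep/d)^{s/c}J$. Since
$|\partial_\om\hat f|\le\ep^{-1}\|f\|_{1,j}$ and $c\le2r$, we get (iii).

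\medskip\noindent{\bf Step 4: Proof of (iv).}
Put $D_1=1$ and $D_r=2r^2D_{r-1}$. By (i) we may assume that $R\ge2r^2$. Choose $j$
with $\ep\asymp R^{-2}$, so that $J\asymp L(1/R)$. Split each line into $P_{<j}$ and
$P_{\ge j}$. If $c\ge1$ lines carry $P_{\ge j}$, take $t_\ell=1/c$ on them. Such a
term has $L^1$ norm $\ls\ep J^{O(1)}\ls R^{-s}$.

There remains the term in which all lines carry $P_{<j}$. Call a line \emph{long} if
its spatial argument has length at least $R/(2r)$. All shifts have length at most
$2R/D_r\le R/(2r)$. So if the external argument has $|\bx|\ge R$, every path between
the external vertices contains a long line. By Lemma \ref{graph}(a), at least three
lines are long. We claim that
\begin{equation}\label{long}
\|\one_{|\bx|\ge R/(2r)}P_i\|_3\ls R^{-s/3}J^{1+2\varrho}\qquad\text{for }i<j .
\end{equation}
In the convolution \eqref{string} for $P_i$, some factor has an argument of length at
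least $R'=R/(2r^2)$. If it is $C_{i,k}$, use \eqref{Cc}. If it is $Z_{r',i}$, take a
geometric mean of the two bounds in \eqref{Z} and use (iv) for $r'$:
\[
\|\one_{|\bx|\ge R'}Z_{r',i}\|_1\ls
\big(J^{2r'-2}\big)^{2/3}\big(2^iR^{-s}J^{2r'+2}\big)^{1/3}
\le2^{i/3}R^{-s/3}J^{2r'}.
\]
Together with $\|C_{i,k}\|_3\ls2^{-i/3}J^{1/3}$, this proves \eqref{long}.

Sum \eqref{long} over $i<j$. Apply \eqref{val} with $t_\ell=\frac13$ on three long
lines, and use \eqref{high} on the other $2N-4$ lines. The result is
$\ls R^{-s}J^6J^{2N-4}J^{2(r-N)}=R^{-s}J^{2r+2}$.
\end{proof}

The statement on Green functions in Theorem \ref{main} follows in the same way. By
Step 2, every string is in $L^p$ for $2<p\le\infty$. This settles the two--point
function. A connected function with four or more points is, in each order, a finite
sum of graphs without two--legged subgraphs whose lines carry strings. Merge the
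external points into one fixed vertex; their positions only shift the arguments of
the external lines. A partition of the vertices into $c\ge2$ classes is now crossed
by at least $2c$ lines. Delete a line uniformly at random and pick one of two disjoint
spanning trees of the rest. Each line lies in the chosen tree with probability less
than $\frac12$. The proof of Lemma \ref{graph}(b) then bounds the graph by a product
of $L^p$ norms with $p>2$.

\subsection{The frequency derivative of the self--energy}

We prove item 2. Each $\partial_\om\hat S_{r,j}$ is continuous, and by (i) it is
$\ls J^{2r-3}$. If $\om\ne0$, then by (ii) only $j\ls L(\om)$ contribute. The sum is
therefore $\ls L(\om)^{2r-2}$.

If $\bq\notin V_r$, take $d=\min\{d_0,\dist(\bq,V_r)/(8r)\}$. The terms with
$\ep^{\gamma/2}>d^s$ have $j\ls L(d)$, and their sum is $\ls L(d)^{2r-2}$. By (iii),
each of the others is $\ls J^{2r}\ep^{\gamma/(4r)}$, which is summable. In both cases
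the series converges locally uniformly. This proves item 2.

\subsection{The gradient of the self--energy}

Part (iv) of Proposition \ref{ind} requires an interaction of finite range. We pass
to a general $v$ by approximation.

\begin{lemma}\label{stab}
Let $v$ and $v'$ range over a bounded subset of $\ell^1(\Z^2)$, and let
$\Delta=\|\hat v-\hat v'\|_\infty$. Then
$\|\hat S_r[v]-\hat S_r[v']\|_\infty\ls\Delta^\sigma$ for each $0<\sigma<1$.
\end{lemma}

\begin{proof}
Integrating item 2 gives $|\hat\Sigma_{r'}|\ls\min\{1,|\om|L(\om)^{2r'}\}$. Suppose
that the lemma holds for all orders $r'<r$. A geometric mean of the two bounds gives
$|\hat\Sigma_{r'}[v]-\hat\Sigma_{r'}[v']|\ls
\Delta^{\sigma^2}|\om|^{1-\sigma}L(\om)^{2r'}$. Since $|\hat C|\le1/|\om|$, strings of
order less than $r$ obey
\begin{equation}\label{Pmom}
|\hat P|\ls L(\om)^{O(1)}|\hat C|,\qquad
|\hat P[v]-\hat P[v']|\ls\Delta^{\sigma^2}|\om|^{-\sigma}L(\om)^{O(1)}|\hat C| .
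\end{equation}
For $p'>1$, \eqref{vol} gives
$\int_\cB|\hat C|^{p'}\ls\min\{|\om|^{1-p'}L(\om),|\om|^{-p'}\}$. So the first majorant
is in $L^{p'}$ for $1<p'<2$, and the second for $1<p'<2/(1+\sigma)$.

Write the difference of the two values of a graph in momentum space as a telescoping
sum. Each term has a difference on one vertex or on one line. Apply Lemma
\ref{graph}(c) with all $t_\ell>0$, and with $t_\ell>\sigma$ on a line that carries a
difference. Each term is $\ls\Delta^{\sigma^2}$, and $\sigma<1$ was arbitrary.
\end{proof}

We also need a standard approximation bound. For $f$ on $\cB$, let $f^R$ be obtained
by multiplying the Fourier coefficients of $f$ by $\chi(|\bx|/R)$. This is convolution
on $\R^2$ with a rescaled even Schwartz function of integral one. By Taylor's formula,
\begin{equation}\label{jack}
\|f-f^R\|_\infty\ls R^{-1-\gamma'}
\sup_{\bq\ne\bq'}\frac{|\nabla f(\bq)-\nabla f(\bq')|}{|\bq-\bq'|^{\gamma'}},
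\qquad0<\gamma'\le1 .
\end{equation}

We now prove item 1. For $R=1,2,4,\dots$ let $v_R(\bx)=\chi(2D_r|\bx|/R)\,v(\bx)$.
Then $\|v_R\|_1\le\|v\|_1$, and $\|\hat v-\hat v_R\|_\infty\ls R^{-2}$ by \eqref{jack}.
Let $T_R$ be the Fourier transform of $\one_{|\bx|<R}S_r[v_R]$. It is bounded and
continuous, and it is a trigonometric polynomial in $\bq$ of degree at most $R$. By
Lemma \ref{stab} with $\sigma=\frac34$ and by Proposition \ref{ind}(iv),
\[
\|\hat S_r-T_R\|_\infty\ls R^{-s}L(1/R)^{2r+2}.
\]
By Bernstein's inequality, each $\bq$--derivative of $T_{2R}-T_R$ costs a factor
$O(R)$. So the series $\hat S_r=T_1+\sum_R(T_{2R}-T_R)$ and its gradient converge
uniformly. With $h=|\bq-\bq'|$,
\[
|\nabla\hat S_r(\om,\bq)-\nabla\hat S_r(\om,\bq')|\ls
\sum_RR^{-\gamma}\min\{1,hR\}\,L(1/R)^{2r+2}\ls h^\gamma L(h)^{2r+2}.
\]
Finally, $\hat H_r$ is a constant plus a combination of convolutions $\hat v*n$. For
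the bare line, $n$ is the indicator function of $\{e<0\}$. For any other string,
$n=\int\hat P\,d\om$. It lies in $L^1(\cB)$, by \eqref{Pmom} for $|\om|\le1$ and
because $|\hat P|\ls\om^{-2}$ for $|\om|\ge1$. So $\hat H_r\in C^2$, and item 1 follows
from \eqref{rec}.

\section{Singularities}

In this section $\hat v=1$, $\ep>0$ is a small parameter, and $L=L(\ep)$.

\subsection{Preparations}

In second order, $S_2(\tau,\bx)=-C(\tau,\bx)^2\,C(-\tau,-\bx)$. For functions $f_i$ on
$\cB$ with inverse transforms $g_i$, put
\begin{align}
B_\bq(f_1,f_2,f_3)&=\iint\frac{d^2\bk\,d^2\bk'}{(2\pi)^4}\,
f_1(\bk)f_2(\bk')f_3(\bk+\bk'-\bq)\nonumber\\
&=\sum_\bx\E^{-\I\bq\cdot\bx}g_1(\bx)g_2(\bx)g_3(-\bx).\label{B}
\end{align}
The first line shows that $B_\bq$ is monotone on nonnegative functions. The second
shows that $|B_\bq|\le\prod\|g_i\|_3$. Let $F_\pm(t)=\E^{-|t|}\one_{\pm t>0}$. For
$\pm\tau>0$, the spatial Fourier transform of $C(\tau,\cdot)$ is $\mp F_\pm(|\tau|e)$.
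Define
\[
I(F_1,F_2,F_3)=\int_{\R^3}F_1(t)F_2(t')F_3\big((1+u)(t+t'/u)\big)\,
\frac{dt\,dt'\,du}{|u|}.
\]

\begin{lemma}\label{branch}
Let $\beta$ be a branch of type $n$ at $\bp\in V$, and let
$F_i\in C_c^1(\R\setminus\{0\})$. Let $\delta_\pm$ depend on $\ep$, with
\[
\ep^{n/(n+1)}L\le\delta_-\le\delta_+\le\ep^{1/2}/L,\qquad
\delta_+/\delta_-\to\infty\ \text{ as }\ep\to0 .
\]
Let $f_i^\beta=F_i(e/\ep)\sum\psi_\alpha$, summed over the families $(\beta,\delta)$
with $\delta_-\le\delta\le\delta_+$. Then, as $\ep\to0$,
\[
B_\bp(f_1^\beta,f_2^\beta,f_3^\beta)=
\frac{2\ep^2\log(\delta_+/\delta_-)}{(2\pi)^4|\det e''(\bp)|}\,
\big(I(F_1,F_2,F_3)+o(1)\big).
\]
The support of $f_i^\beta$ shrinks to $\bp$ and lies within $O(\delta_+)$ of the
tangent of $\beta$.
\end{lemma}

\begin{proof}
Let $\beta$ be the branch $b=0$. Define linear coordinates by $\bk=\bp+\Phi'(0)y$.
Since $e\circ\Phi=ab$, we have $(\det\Phi'(0))^2=1/|\det e''(\bp)|$. By the definition
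of the type,
\[
y_1=a+O(a^2+b^2),\qquad y_2=b+O(|ab|+b^2)+O(|a|^n).
\]
The inverse map has the same form. Consider the region where $|ab|\asymp\ep$ and
$\delta_-\ls|b|\ls\delta_+$. There $|a|=o(1)$, $|b/a|\ls L^{-2}$ and
$|a|^n/|b|\ls L^{-n-1}$. Hence $y_1=a(1+o(1))$ and $y_2=b(1+o(1))$ uniformly. The same
holds on the corresponding region in $y$.

On the support of $F_i(e/\ep)$, the sum of the cells equals one when
$2\delta_-\le|b|\le\delta_+/2$. So $f_i^\beta$ is bounded and is supported where
$|y_1y_2|\asymp\ep$ and $\delta_-/4\le|y_2|\le4\delta_+$. Moreover
\[
f_i^\beta=F_i(y_1y_2/\ep)+o(1)\qquad\text{uniformly for }
4\delta_-\le|y_2|\le\delta_+/4 .
\]
In $B_\bp$ the three arguments are $y$, $y'$ and $y+y'$. Substitute $y_1y_2=\ep t$,
$y_1'y_2'=\ep t'$ and $y_2'=uy_2$. Then
\[
d^2y\,d^2y'=\ep^2\,dt\,dt'\,\frac{du}{|u|}\,\frac{dy_2}{|y_2|},\qquad
(y_1+y_1')(y_2+y_2')=\ep(1+u)(t+t'/u).
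\]
On the support of the integrand, $|t|$, $|t'|$ and $|(1+u)(t+t'/u)|$ are all
$\asymp1$. This forces $|u|\asymp1$ and $|1+u|\asymp1$. So the approximation applies
to all three factors, except for $y_2$ in a set of bounded measure $dy_2/|y_2|$. The
$y_2$ integral gives $2\log(\delta_+/\delta_-)+O(1)$.
\end{proof}

We shall need the value
\begin{equation}\label{I}
I(F_+,F_+,F_-)=I(F_-,F_-,F_+)=2\log2 .
\end{equation}
The two integrals are related by $(t,t')\to(-t,-t')$. In the first, only $u<0$
contributes. By the symmetry $(t,t',u)\to(t',t,1/u)$, it is twice the integral over
$u=-\xi$ with $0<\xi<1$. There put $t'=\xi(t+z)$ with $z>0$. This gives
\[
2\int_0^1d\xi\int_0^\infty\!\!\int_0^\infty\E^{-(1+\xi)t-z}\,dt\,dz=2\log2 .
\]

\subsection{The frequency derivative}

We prove item 4. Let $F_i\in C_c^1(\R\setminus\{0\})$ be nonnegative, and let
$f_i=F_i(e/\ep)$. For every branch $\beta$, define $f_i^\beta$ with
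$\delta_-=\ep^{\nu_\beta/(\nu_\beta+1)}L$ and $\delta_+=\ep^{1/2}/L$. By \eqref{w}, the
families that are left out have total weight $\ls\ep^2\log L$. By Proposition
\ref{fam} and \eqref{B},
\[
B_\bp(f_1,f_2,f_3)=\sum_{\beta_1,\beta_2,\beta_3}
B_\bp(f_1^{\beta_1},f_2^{\beta_2},f_3^{\beta_3})+o(\ep^2L).
\]
All terms of the sum are nonnegative. For small $\ep$, a term with three equal branches
vanishes unless the branch belongs to $\bp$. In that case Lemma \ref{branch} applies,
with $\log(\delta_+/\delta_-)=(\frac12-\frac1{\nu_\beta+1}+o(1))L$.

Suppose that two of the three branches have nonparallel tangents. Fix the momentum on
the remaining line, which ranges over a set of area $\ls\ep L$. The other integration
variable then lies in two transversal strips of width $O(\delta_+)$. So such a term is
$\ls\ep L\,\delta_+^2=\ep^2/L$. We conclude that
\begin{equation}\label{Blim}
\liminf_{\ep\to0}\frac{B_\bp(f_1,f_2,f_3)}{\ep^2L}\ge
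\frac{A(\bp)}{2\log2}\,I(F_1,F_2,F_3).
\end{equation}
If no two distinct branches are parallel, the limit exists and equality holds.

The functions $F_\pm(t)\,(\chi(t/\Lambda)-\chi(\Lambda t))$ increase to $F_\pm$ as
$\Lambda\to\infty$, and they converge to $F_\pm$ in the norm $\|\cdot\|$. By Corollary
\ref{shell}, $|B_\bp|\ls\ep^2L\prod\|F_i\|$. So \eqref{Blim} and its equality case
extend to $F_i\in\{F_+,F_-\}$.

Let $e_1,e_2,e_3$ be the energies of $\bk$, $\bk'$ and $\bk+\bk'-\bp$. Restrict the
measure $(2\pi)^{-4}d^2\bk\,d^2\bk'$ to the set where $e_1$, $e_2$ and $-e_3$ have the
same sign. Let $\mathfrak m$ be its image under $E=e_1+e_2-e_3$. Integration over $\tau$
gives $\hat S_2(\om,\bp)=\int(\I\om-E)^{-1}d\mathfrak m(E)$. Hence
\begin{equation}\label{Im}
-\operatorname{Im}\partial_\om\hat\Sigma_2(\om,\bp)
=\int\frac{E^2-\om^2}{(E^2+\om^2)^2}\,d\mathfrak m(E).
\end{equation}
The function $\Gamma(\tau)=\int\E^{-\tau|E|}d\mathfrak m(E)$ is the sum of the two values
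of $B_\bp$ for $(F_\pm,F_\pm,F_\mp)$, with $\ep=1/\tau$. By \eqref{Blim} and \eqref{I},
\begin{equation}\label{Gam}
\liminf_{\tau\to\infty}\frac{\tau^2\,\Gamma(\tau)}{\log\tau}\ge2A(\bp),
\end{equation}
again with a limit and equality if no branches are parallel. The upper bound on $B_\bp$
gives $\mathfrak m([-E,E])\ls\Gamma(1/E)\ls E^2L(E)$.

Compare the kernel in \eqref{Im} with $\int_0^{1/|\om|}\tau\,\E^{-\tau|E|}d\tau$. Both
are $O(\om^{-2})$. For $|E|\ge|\om|$, both equal $E^{-2}+O(\om^2E^{-4})$. Summing over
dyadic ranges of $|E|$, we see that their difference has integral $O(L(\om))$. Therefore
\[
-\operatorname{Im}\partial_\om\hat\Sigma_2(\om,\bp)
=\int_0^{1/|\om|}\tau\,\Gamma(\tau)\,d\tau+O(L(\om)).
\]
Item 4 now follows from \eqref{Gam}.

\subsection{Optimality of the H\"older exponent}

We prove item 3. Suppose that $\nabla\hat\Sigma_2(\om,\cdot)$ is H\"older continuous of
exponent $\gamma'\le1$, uniformly in $\om$. We show that $\gamma'\le\gamma$.

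Fix a nonnegative $\eta\in C_c^\infty((1,2))$ that is not identically zero. The Fourier
transform of $\tau\mapsto\eta(\ep\tau)$ has an $L^1$ norm independent of $\ep$. Its
integral is zero, so averaging $\hat\Sigma_2$ against it removes the subtraction in
\eqref{rec}. By \eqref{jack}, for all $\bq$ and $R\ge1$,
\begin{equation}\label{test}
\Big|\int d\tau\,\eta(\ep\tau)\sum_\bx\E^{-\I\bq\cdot\bx}
\big(1-\chi(|\bx|/R)\big)S_2(\tau,\bx)\Big|\ls R^{-1-\gamma'}.
\end{equation}
For $1\le\ep\tau\le2$ we have $-S_2(\tau,\bx)=g_+(\bx)^2g_-(-\bx)$. Here $g_\pm$ is the
function $g$ associated with $t\mapsto F_\pm(\ep\tau t)$, whose norm is bounded.

Choose a union $\cS$ of families. Let $f'_\pm=F_\pm(\tau e)\sum_{\alpha\in\cS}\psi_\alpha$,
let $g_\pm'$ be its inverse transform, and let $g''_\pm=g_\pm-g'_\pm$. With suprema over
both signs and over $1\le\ep\tau\le2$, put
\[
X_1=\sup\|g'_\pm\|_3,\qquad X_2=\sup\|\one_{|\bx|\ge R}\,g''_\pm\|_3,\qquad
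X_3=\sup\|\one_{|\bx|\le2R}\,g'_\pm\|_3 .
\]
In the sum over $\bx$ in \eqref{test}, first replace $g_\pm$ by $g'_\pm$ and then drop
$\chi$. By H\"older's inequality, that sum equals
\begin{equation}\label{cmp}
-B_\bq(f'_+,f'_+,f'_-)+O\big(X_2(X_1+X_2)^2+X_3^3\big).
\end{equation}
We take $R=\ep^{-\sigma}$ and let $\ep\to0$.

\medskip\noindent{\it Case 1: $\gamma=1/\nu$.}
Let $\frac12<\sigma<\frac\nu{\nu+1}=\frac1s$, and let $\cS$ consist of the families with
$\delta\le1/R$. All weights are $\ls\ep^2$. So Proposition \ref{fam} gives
$X_1^3\ls\ep^2L$ and $X_2^3+X_3^3\ls\ep^2$. The error in \eqref{cmp} is
$O(\ep^2L^{2/3})$.

Let $\bq\in V$ have a branch of type $\nu$. Bound $F_\pm(\ep\tau t)$ from below by
compactly supported truncations of $F_\pm(2t)$ for which $I>0$. Apply Lemma \ref{branch}
with $\delta_-=\ep^{1/s}L$ and $\delta_+=\ep^\sigma$. This gives
$B_\bq(f'_+,f'_+,f'_-)\gtrsim\ep^2L$. Integration over $\tau$ turns \eqref{test} into
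$\ep L\ls\ep^{\sigma(1+\gamma')}$. So $\sigma(1+\gamma')\le1$. Letting $\sigma\to1/s$
gives $\gamma'\le\gamma$.

\medskip\noindent{\it Case 2: $\gamma=2/m<1/\nu$.}
Take $\sigma<1$ with $\sigma(1+1/\nu)>s$, and let $\cS$ consist of the regular families.
Proposition \ref{fam} and \eqref{w} give
\[
X_1^3\ls\ep^{1+s}L^3,\qquad X_2^3\ls\ep R^{-1-1/\nu},\qquad
X_3^3\ls\ep^{1+s}L^3(\ep R)^{1/5}.
\]
So the error in \eqref{cmp} is $o(\ep^{1+s})$.

Take a regular point of type $m$. Since $m>2$, it lies in no saddle chart, and
$f'_\pm=F_\pm(\tau e)$ near it. Choose orthonormal coordinates centred there in which $e$
is a positive continuous multiple of $y_2-h(y_1)$, with $h(y_1)=O(|y_1|^m)$. Let
$\bq=(0,10\ep)$ in these coordinates. Let $\bk$ and $\bk'$ range over the rectangle
$|y_1|\le c\,\ep^{1/m}$, $\ep\le y_2\le2\ep$, with $c$ small. Then $e(\bk)$, $e(\bk')$ and
$-e(\bk+\bk'-\bq)$ are positive and $\asymp\ep$. Hence
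$B_\bq(f'_+,f'_+,f'_-)\gtrsim\ep^{2+2/m}=\ep^{1+s}$. Now \eqref{test} gives
$\ep^s\ls\ep^{\sigma(1+\gamma')}$. Letting $\sigma\to1$ gives $\gamma'\le\gamma$.

This completes the proof of Theorem \ref{main}.

\section{Interpretation}

\subsection{The quadratic approximation}

Formally set $\nu_1=\nu_2=\infty$ in $A(\bp)$. For $e=k_1k_2/(2\pi)^2$ this gives
$4\log2$, the constant found in \cite{FS2}. For the Hessian of \eqref{hub} it gives
$\log2/(4\pi^4(1-\theta^2))$, the constant found in \cite{IK}. The limit for the band
\eqref{hub} itself is half as large.

The reason is that the quadratic part of $e$ vanishes along the tangents of the branches.
In those directions the quartic terms reach size $|\om|$ at distance $|\om|^{1/4}$ from
the saddle point. Only distances between $|\om|^{1/2}$ and $|\om|^{1/4}$ contribute to the
leading term. The quadratic approximation counts all distances between $|\om|^{1/2}$ and
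$1$.

Curvature also changes the second spatial derivatives. For $e=k_1k_2$, the real parts of
these derivatives at the saddle point grow at most like $(\log|\om|)^2$ \cite{FS2}. For
the Hubbard model, the supremum of the Hessian of $\hat S_2(\om,\cdot)$ over $\cB$ is not
bounded by any power of $L(\om)$. Indeed, such a bound would give \eqref{test} with right
side $R^{-2}L(\ep)^{O(1)}$, which Case 1 above rules out.

\subsection{Open questions}

Theorem \ref{main} concerns the coefficients of a formal power series, for interactions
that do not depend on the frequency. It says nothing about convergence. The power $2r-2$
in item 2 is attained for $r=2$, by item 4, but we have not shown this for $r>2$. The power
of the logarithm in item 1 has not been optimized. Item 3 concerns bounds that are uniform
in $\om$, and it does not determine the exact regularity of $K_2$. The inversion problem
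for singular Fermi surfaces, raised in \cite{FS1,FS2}, is not addressed here.

\appendix
\section{The Hubbard band}\label{app}

Write $\bk=(\pi+a,b)$. Then \eqref{hub} becomes
\[
e=2(1+\theta)\cos^2\tfrac a2\,\sin^2\tfrac b2-2(1-\theta)\sin^2\tfrac a2\,\cos^2\tfrac b2 .
\]
So $\cF$ consists of the two closed curves $b=\pm h(a)$, where
$\tan\frac h2=c\tan\frac a2$ and $c=\sqrt{(1-\theta)/(1+\theta)}\in(0,1)$. They cross at
$a=0$ and $a=\pi$. These are the Van Hove points $(\pi,0)$ and $(0,\pi)$, and
$\det e''=-(1-\theta^2)$ at both. Differentiation gives
\[
h'(a)=\frac{\sqrt{1-\theta^2}}{1+\theta\cos a},\qquad
h''(a)=\frac{\theta\sqrt{1-\theta^2}\,\sin a}{(1+\theta\cos a)^2}.
\]
The only zeros of $h''$ are $a=0$ and $a=\pi$, and they are simple. Hence $m=2$, all
branches have type $3$, and $\gamma=\frac13$. The four branches have the distinct slopes
$\pm c$ and $\pm1/c$. Translation by $(\pi,\pi)$ exchanges the two Van Hove points, so
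$V_r=V$ for all $r$.

\begin{thebibliography}{99}

\bibitem{AMR} S.~Afchain, J.~Magnen, V.~Rivasseau, \emph{Renormalization of the
2--point function of the Hubbard model at half--filling}, arXiv:cond-mat/0409231;
\emph{The Hubbard model at half--filling, part III: the lower bound on the
self--energy}, arXiv:cond-mat/0412401.

\bibitem{AH} S.~Agmon, L.~H\"ormander, \emph{Asymptotic properties of solutions of
differential equations with simple characteristics}, J.\ Analyse Math.\ {\bf 30}
(1976) 1--38.

\bibitem{AB} F.~Avram, L.~Brown, \emph{A generalized H\"older inequality and a
generalized Szeg\H o theorem}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 107} (1989) 687--695.

\bibitem{FS1} J.~Feldman, M.~Salmhofer, \emph{Singular Fermi surfaces I. General power
counting and higher dimensional cases}, arXiv:0706.1786.

\bibitem{FS2} J.~Feldman, M.~Salmhofer, \emph{Singular Fermi surfaces II. The
two--dimensional case}, arXiv:0706.1788.

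\bibitem{FST} J.~Feldman, M.~Salmhofer, E.~Trubowitz, \emph{Perturbation theory around
non--nested Fermi surfaces I}, J.\ Stat.\ Phys.\ {\bf 84} (1996) 1209.

\bibitem{IK} V.~Yu.~Irkhin, A.~A.~Katanin, \emph{On the violation of the Fermi--liquid
picture in two--dimensional systems owing to the Van Hove singularities},
arXiv:cond-mat/0105564.

\bibitem{KMR} A.~Kapustin, T.~McKinney, I.~Z.~Rothstein, \emph{Effective field theory of
2D van Hove singularities}, arXiv:1601.03150.

\bibitem{NW} C.~St.~J.~A.~Nash--Williams, \emph{Edge--disjoint spanning trees of finite
graphs}, J.\ London Math.\ Soc.\ {\bf 36} (1961) 445--450.

\bibitem{PY} E.~Panzer, K.~Yeats, \emph{Feynman symmetries of the Martin and $c_2$
invariants of regular graphs}, arXiv:2304.05299.

\bibitem{R} V.~Rivasseau, \emph{The two dimensional Hubbard model at half--filling: I.
Convergent contributions}, J.\ Stat.\ Phys.\ {\bf 106} (2002) 693--722.

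\bibitem{RW} V.~Rivasseau, Z.~Wang, \emph{Honeycomb Hubbard model at van Hove filling},
arXiv:2108.10852.

\bibitem{S} M.~Salmhofer, \emph{Renormalization in condensed matter: fermionic systems
-- from mathematics to materials}, arXiv:1807.01766.

\bibitem{St} E.~M.~Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{T} W.~T.~Tutte, \emph{On the problem of decomposing a graph into $n$ connected
factors}, J.\ London Math.\ Soc.\ {\bf 36} (1961) 221--230.

\end{thebibliography}
\end{document}
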